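\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\charak}{char}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Hc}{H^1_{\mathrm{cyc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The density of noncrossed products]{The density of noncrossed products in the tame Brauer group}
\author{Claude}
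\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Henselian field whose residue field $k$ is global. For $F=k\ls t$, Hanke and Sonn showed that in each coset of $\Br(k)$ in the tame Brauer group, the division algebras of a given index are either all crossed products or almost all noncrossed products, and that index bounds separate the two cases.

We treat arbitrary value groups and all tame cosets. The crossed products of a given index always have a density. It is a computable rational number, and it equals $1$ only if there is no noncrossed product of that index. Inertially split cosets have two bounds, between which both kinds of algebras have positive density. In other cosets there may be no bounds at all, which answers a question of Hanke, Neftin and Wadsworth. In rank one we find a further family of exceptional characters.
\end{abstract}
\maketitle

\section{Introduction}

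A division algebra of finite dimension over its center is a \emph{crossed product} if some maximal subfield is a Galois extension of the center. Amitsur \cite{Am} proved that noncrossed products exist, and Brussel \cite{Br} found them over $\Q\ls t$. This raised the question of where in the Brauer group of such a field they lie.

Let $F$ be a Henselian valued field whose residue field $k$ is global. We call the cosets of $\Br(k)$ in the tame Brauer group of $F$ \emph{fibers}. Hanke and Sonn \cite{HS} proved that for $F=k\ls t$ the division algebras of a given index in a given fiber behave in one of two ways:
\begin{enumerate}
\item[(I)] they are all crossed products;
\item[(II)] the noncrossed products among them have density $1$.
\end{enumerate}
The two cases are separated by bounds $b_p$ on the exponents of the primes in the index, and \cite{HS} gives a formula for $b_p$.

Less is known for larger value groups. For inertially split fibers, Hanke, Neftin and Sonn \cite{HNS} proved that there are bounds below which (I) holds and above which there are infinitely many noncrossed products. They estimated these bounds from above, but obtained neither a density nor a general formula. Hanke, Neftin and Wadsworth \cite{HNW} extended the underlying crossed product criterion to all tame algebras, and left open whether bounds exist in the fibers that are not inertially split.

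We determine the density of crossed products for every fiber and every index. A third case appears:
\begin{enumerate}
\item[(III)] the crossed products have a rational density strictly between $0$ and $1$.
\end{enumerate}
It occurs already in index $8$ over $\Q\ls{t_1}\ls{t_2}$. In an inertially split fiber the three cases are separated by two bounds $b_p\le c_p$. The upper bound $c_p$ is the one governed by roots of unity, and it makes sense in every fiber. The lower bound does not: we construct a fiber in which every algebra of index $2^{15}$ is a noncrossed product and every algebra of index $2^{16}$ is a crossed product.

In rank one the two bounds coincide. We recover the formula of \cite{HS}, apart from one family of characters for which it must be increased by one (Example \ref{ex:14}). Throughout, statements and numbers cited from \cite{HS} and \cite{HNS} are those of the arXiv versions. We have not compared our formula with the journal version of \cite{HS}.

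Our starting point is the method of Galois covers with full local degree from \cite{HS}. From \cite{HNS} we take the constraints that Chebotarev's theorem puts on the kernel of a cover, the $p$-th power map used in Section \ref{sec:noncyc}, and the idea of an isolated prime. The condition defining an ample cover below resembles Liedahl's admissibility condition \cite{Li}. The main new step is Proposition \ref{prop:twist}. It shows that the constraints imposed by unramified places are the only obstruction to full local degree, except at the finitely many places with non-cyclic decomposition group.

\section{Notation and Statement of Results}\label{sec:results}

Fix a tame central division algebra $D$ over $F$ and its fiber $[D]+\Br(k)$. Let $\overline D$ be the residue algebra, $K$ its center, and $\nu=\deg D/\deg\overline D$. Both $K$ and $\nu$ depend only on the fiber, all indices in the fiber are multiples of $\nu$, and $G=\Gal(K/k)$ is abelian (see Section \ref{sec:prel}). The inertially split fibers are the fibers $\Br(k)+\chi$ of Witt's decomposition. For these, $K=k(\chi)$ and $\nu=[K:k]$.

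For $X>0$ consider the classes $[D]+\alpha$ of index $\nu m$ such that $\alpha$ is split at all finite places of norm greater than $X$. There are finitely many. The \emph{density} of a set of classes of index $\nu m$ is the limit of its share among them as $X\to\infty$. This is the natural density of \cite[\S8]{HS}, except that we allow $\alpha$ to ramify at real places. It does not depend on the choice of $D$ in the fiber.

Let $p\ne\charak k$ be a prime and $i=\sqrt{-1}$. We use the following notation.
\begin{itemize}
\item $\GG_k$ is the absolute Galois group, and $\eps:\GG_k\to\Z_p^*$ is the cyclotomic character.
\item $T=K\cap k(\mu_{p^\infty})$, and $p^{s_p}$ is the number of $p$-power roots of unity in $K$.
\item $K(p)/k$ is the maximal $p$-subextension of $K/k$, $\Omega=G[p]$, and $r_p=\dim_{\F_p}\Omega$.
\item $\Sigma_p$ is the finite set of places $v$ of $k$ whose decomposition group $G_v$ has a non-cyclic Sylow $p$-subgroup.
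\end{itemize}
An \emph{$m$-cover} is an extension $M/K$ of degree $m$ that is Galois over $k$. We write $E=\Gal(M/k)$ and $A=\Gal(M/K)$. For $\sigma\in\GG_k$, let $E_\sigma\le E$ be the preimage of $\gen{\sigma|_K}$.

\begin{defn}\label{def:ample}
A $p^n$-cover is \emph{ample} if for every $\sigma\in\GG_k$ there are $x\in A$ and $y\in E$ with
\[
y|_K=\sigma|_K,\qquad yxy^{-1}=x^{\eps(\sigma)},\qquad E_\sigma=\gen{x,y}.
\]
We call $(x,y)$ a \emph{pair for $\sigma$}. Let $c_p\le\infty$ be the supremum of the $n$ for which an ample $p^n$-cover exists. For $p=\charak k$ put $c_p=\infty$ and $\Sigma_p=\emptyset$.
\end{defn}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose the fiber contains algebras of index $\nu m$, where $m=\prod p^{n_p}$.

(i) The crossed products among them have density $\prod_{p\mid m}\delta_p(n_p)$, where $\delta_p(n)$ is the rational number defined in \eqref{eq:delta}. If this density is $1$, then all algebras of index $\nu m$ in the fiber are crossed products.

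(ii) We have $\delta_p(n)=0$ for $n>c_p$. We have $\delta_p(n)=1$ for $n\le c_p$ in each of the following cases:
\[
\Sigma_p=\emptyset;\qquad p\text{ is odd and }c_p>s_p;\qquad p=2\text{ and }c_2>s_2+1.
\]

(iii) If the fiber is inertially split, then $\delta_p(n)$ is non-increasing in $n$ and positive for $n\le c_p$. Thus, with $b_p=\sup\{n\mid\delta_p(n)=1\}$, we are in case {\rm(I)} if $n_p\le b_p$ for all $p$, in case {\rm(II)} if $n_p>c_p$ for some $p$, and in case {\rm(III)} otherwise.
\end{theorem}

We next evaluate $c_p$. If $r_p\le1$, the \emph{height} $\hgt_p(K/k)$ is the supremum of the $e$ such that $K(p)$ lies in a cyclic extension $L/k$ with $[L:K(p)]=p^e$. The same definition applies to the completions $K_v/k_v$. An extension of degree prime to $p$ is given infinite height.

\begin{defn}\label{def:exc}
The extension $K/k$ is \emph{exceptional} if $r_2=1$, $K\cap k(\mu_{2^\infty})\ne k$, and $\hgt_2(K/k)<\hgt_2(K_v/k_v)$ for all places $v$.
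\end{defn}

Suppose $T=k$ and $1\le j\le s_p$. Let $a\in K^*$ have a $G$-invariant class in $K^*/K^{*p^j}$. For $g\in\Omega$ write $g(a)=a\,a_g^{p^j}$ with $a_g\in K^*$, and put
\[
f_a(g)=\bigl(a_g\,g(a_g)\cdots g^{p-1}(a_g)\bigr)^{p^{j-1}}\in\mu_p .
\]
Let $W_j$ be the set of functions $f_a:\Omega\to\mu_p$ obtained in this way.

\begin{theorem}\label{thm:c}
Let $p\neq\charak k$.

(i) If $r_p\le1$, then
\[
c_p=\begin{cases}\hgt_p(K/k)+s_p+1&\text{if $p=2$ and $K/k$ is exceptional,}\\ \hgt_p(K/k)+s_p&\text{otherwise.}\end{cases}
\]

(ii) Let $r_p\ge2$. Then $s_p\le c_p\le 2s_p$, where the upper bound is to be replaced by $2s_2+1$ if $p=2$ and $i\in K\setminus k$. Moreover, $c_p=s_p$ if $\mu_p\not\subset k$, if $p$ is odd and $r_p\ge3$, or if $p=2$ and $r_2\ge5$.

(iii) Let $r_p\ge2$ and $T=k$. Then $c_p$ is the maximum of $s_p$ and of all sums $j+j'$ for which there are $f\in W_j$ and $f'\in W_{j'}$ with $(f(g),f'(g))\ne(1,1)$ for every $g\in\Omega\setminus\{1\}$.
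\end{theorem}

\begin{theorem}\label{thm:nobounds}
Over $F=\Q(i)\ls{t_1}\cdots\ls{t_4}$ there is a fiber containing division algebras of indices $2^{15}$ and $2^{16}$, in which all those of index $2^{15}$ are noncrossed products and all those of index $2^{16}$ are crossed products.
\end{theorem}

Theorem \ref{thm:c} gives no closed formula when $\mu_p\subset k\ne T$ and $r_p=2$ (or $2\le r_2\le4$). In all cases, however, Proposition \ref{prop:eff} reduces the determination of $\delta_p(n)$, and of whether $n\le c_p$, to a finite computation. Theorem \ref{thm:crit} decides the crossed product property for each class in an explicit set of density $1$. For the remaining classes it gives only a sufficient condition.

\section{Preliminaries}\label{sec:prel}

\subsection*{Tame division algebras}
Let $\beta=[\overline D]\in\Br(K)$. The extension $K/k$ is abelian, and each of its automorphisms is induced by an inner automorphism of $D$ \cite[Proposition 1.7]{JW}. Hence $\beta$ is $G$-invariant. For $\alpha\in\Br(k)$, the residue algebra of the division algebra in $[D]+\alpha$ has center $K$ and class
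\[
\gamma=\beta+\alpha^K,\qquad\text{and}\qquad \ind([D]+\alpha)=\nu\ind\gamma
\]
(see \cite[Corollary 6.8]{JW} and \cite[\S2]{HNW}). In an inertially split fiber we choose $D$ with $\beta=0$.

By \cite[Theorem 1.1]{HNW}, a tame division algebra is a crossed product if and only if its residue algebra has a maximal subfield Galois over $k$. So, with $m=\ind\gamma$,
\begin{equation}\label{eq:HNW}
[D]+\alpha\text{ is a crossed product}\iff\text{some $m$-cover splits }\gamma .
\end{equation}
Since $\gamma$ is $G$-invariant, it has the same Hasse invariant $\gamma_v$ at all places above a place $v$ of $k$. We have $(\alpha^K)_v=|G_v|\alpha_v$, and a cover $M$ splits $\gamma$ if and only if $[M_v:K_v]\gamma_v=0$ for all $v$. An $m$-cover has \emph{full local degree} at $v$ if $[M_v:K_v]$ equals $m$, $\gcd(m,2)$ or $1$, according as $K_v$ is non-archimedean, real or complex.

\subsection*{Cyclotomic fields}
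An open subgroup of $\Z_p^*$ is procyclic unless $p=2$ and it is one of the groups
\[
U_j=\pm(1+2^j\Z_2),\qquad j\ge2.
\]
Write $\GG_v$ for the absolute Galois group of $k_v$. The group $\eps(\GG_v)$ is procyclic unless $p=2$ and $k_v\supseteq\Q_2$.

A group is never the union of two proper subgroups. Applying this to the Sylow subgroups of the abelianization, we see that any two procyclic quotients of a profinite group are generated by the images of a single element.

\subsection*{The height}
Let $K/k$ be cyclic, $h=\hgt_p(K/k)$ and $h_v=\hgt_p(K_v/k_v)$. These numbers measure the divisibility by $p$ of a character defining $K$ and of its restrictions, so $h\le h_v$. We use two facts from class field theory; see \cite[Satz (5.1)]{Ne} and \cite[Chapter X, Theorem 6]{AT}, or \cite[Theorems 9.1 and 9.4]{HS}.
\begin{enumerate}
\item[(H1)] $h_v\ge e$ if and only if all $p^e$-th roots of unity in $k_v$ are norms from $K_v$. In particular, $h_v=\infty$ as soon as $p^{h_v}\ge|\mu_{p^\infty}(k_v)|$.
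\item[(H2)] If $h<\min_v h_v$, then $p=2$, $\eps(\GG_k)=U_j$ for some $j$, and $h=j$.
\end{enumerate}

\subsection*{Embedding problems}
Let $E$ be an extension of $G$ by a finite abelian $p$-group $A$, and let $A'=\Hom(A,\mu_{p^\infty})$. A \emph{solution} is a homomorphism $\GG_k\to E$ lifting $\GG_k\to G$. Surjective solutions define covers. A global or local solution can be \emph{twisted} by multiplying it with a $1$-cocycle with values in $A$. Cohomologous cocycles give conjugate twists.

For a profinite group $\Pi$ acting on $A'$, let $\Hc(\Pi,A')$ be the group of classes that vanish on every procyclic subgroup. If $\Pi$ acts through a finite quotient $\Delta$, inflation identifies this group with $\Hc(\Delta,A')$, which is zero for cyclic $\Delta$. We call a class in $H^1(k_v,A)$ \emph{harmless} if it is orthogonal to $\Hc(\GG_v,A')$ under local duality. The harmless classes form a subgroup. A harmless class for a $\GG_v$-submodule of $A$ has harmless image in $H^1(k_v,A)$.

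\begin{lemma}\label{lem:PT}
a) Harmless classes at finitely many places are the restrictions of one class in $H^1(k,A)$.

b) If $\Hc(\GG_k,A')=0$ and there are local solutions at all places, then there is a solution.
\end{lemma}
\begin{proof}
By Chebotarev's theorem, a class in $H^1(k,A')$ that is trivial outside a finite set $S$ of places lies in $\Hc(\GG_k,A')$. By Poitou--Tate duality, the image of $H^1(k,A)$ in $\prod_{v\in S}H^1(k_v,A)$ is the annihilator of these classes \cite[\S9.2]{NSW}. This gives a). In b), the obstruction is an everywhere locally trivial class in $H^2(k,A)$. The group of such classes is dual to the group of everywhere locally trivial classes in $H^1(k,A')$, so it vanishes; see \cite{Ne} or \cite[\S\S3.5, 8.6]{NSW}.
\end{proof}

\section{Examples}

\begin{ex}\label{ex:half}
Let $F=\Q\ls{t_1}\ls{t_2}$ and consider the fiber of $(3,t_1)\otimes(-7,t_2)$, so that $K=\Q(\sqrt3,\sqrt{-7})$ and $\nu=4$. Noncrossed products of index $8$ in biquadratic fibers were constructed by Hanke \cite{Ha} and Coyette \cite{Co}. We show that here their density is exactly $1/2$.

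The standard basis of $H^2(G,\Z/2)$ inflates to the quaternion classes $(3,-1)$, $(3,-7)$ and $(-7,-1)$. These ramify at $\{2,3\}$, $\{3,7\}$ and $\{7,\infty\}$, so they are independent. Therefore the group extension of any $2$-cover splits, and the $2$-covers are the fields $K(\sqrt a)\neq K$ with $a\in\Q$. They have local degree $1$ in $\Sigma_2=\{3,7\}$, and they can be given full local degree at any finite set of other places.

Hence a class of index $8$ is a crossed product if and only if $4\alpha_3=4\alpha_7=0$. For such a class $4\alpha_v=0$ at all other places, so reciprocity gives $4\alpha_3=4\alpha_7\in\{0,\frac12\}$. Both values occur, and \eqref{eq:delta} gives $\delta_2(1)=1/2$. Since $W_1$ is trivial, $b_2=0$ and $c_2=1$.
\end{ex}

\begin{ex}
Suppose $T=k$, $s_p\ge1$, and $K$ is the compositum of two disjoint nontrivial cyclic $p$-extensions $K_1,K_2$ of height at least $s_p$. A cyclic $p^{s_p}$-cover of $K_l/k$ yields a function in $W_{s_p}$ that equals $1$ exactly on the elements of $\Omega$ fixing $K_l$. Hence $c_p=2s_p$, and for odd $p$ also $b_p=2s_p$.
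\end{ex}

\begin{ex}\label{ex:14}
Let $k=\Q(\sqrt{-14})$ and $K=k(\sqrt{-2})$. Then $T=K$ and $s_2=1$ for $p=2$. Only the dyadic place ramifies in $K/k$. There $k_v=\Q_2(\sqrt2)$ and $K_v=k_v(i)$, and $-1$ is a norm because $(-1,-1)$ splits over every quadratic extension of $\Q_2$. By (H1), all local heights are infinite.

Consider an id\`ele with component $\sqrt2$ at the dyadic place and one of $\sqrt2$, $\sqrt{-2}$, $1+i$ at each other place. Its eighth power is the principal id\`ele $16$. The character of $K/k$ takes on it the value $(-1,\sqrt2)_{k_v}=(-1,-2)_{\Q_2}=-1$, and so is not divisible by $8$. By (H2), $\hgt_2(K/k)=2$. Thus $K/k$ is exceptional and $b_2=c_2=4$.

In particular, all division algebras of index $32$ in the fiber of $(-2,t)$ over $k\ls t$ are crossed products. The definition of exceptional in \cite{HS} requires $i\in K$, so the formula there gives $b_2=3$. The discrepancy comes from the proof of \cite[Proposition 7.6]{HS}. It uses that a prime inert in $K$ and in $k(\mu_{p^{s_p+1}})$ stays inert in $T(\mu_{p^{s_p+1}})/T$, and this fails when $p=2$, $i\notin K$ and $T\ne k$.
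\end{ex}

\section{Ample Galois covers}\label{sec:covers}

Let $p\ne\charak k$. Note that ampleness is a property of the group extension $E\to G$. Parts a)--c) of the following lemma correspond to \cite[Lemma 2.9 and Proposition 2.10]{HNS}.

\begin{lemma}\label{lem:basic}
Let $M$ be an ample $p^n$-cover.

a) $A$ is abelian; we write it additively. If $(x,y)$ is a pair for $\sigma$, $d$ is the order of $\sigma|_K$ and $u=y^d$, then
\[
A=\gen x+\gen u,\qquad\sigma x=\eps(\sigma)x,\qquad\sigma u=u .
\]
In particular, $(\sigma-1)(\sigma-\eps(\sigma))A=0$.

b) $\Gal(K/T)$ acts trivially on $A$.

c) If $n\ge1$, then $M$ contains an ample $p^{n-1}$-cover.

d) Let $K'=K(p)T$. The ample $p^n$-covers of $K/k$ are the fields $M'K$, where $M'$ is an ample $p^n$-cover of $K'/k$. The covers $M'/K'$ and $M'K/K$ have the same local degrees.
\end{lemma}
\begin{proof}
Each $g\in\Gal(K/T)$ has a lift $\sigma$ with $\eps(\sigma)=1$, and then $E_\sigma$ is abelian. This proves b) and shows that $A$ is abelian. In general $E_\sigma/\gen x$ is cyclic, generated by $y$, and $A/\gen x$ is its subgroup of index $d$. This proves a).

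By a), the commuting operators $g\in G$ on $A[p]$ have all their eigenvalues in $\F_p$. So $A$ has a $G$-stable subgroup of order $p$. Its fixed field is ample, since pairs map to pairs. This proves c).

The group $H=\Gal(K/K')$ has order prime to $p$ and acts trivially on $A$. Its preimage in $E$ is therefore $A\times H$, with $H$ normal in $E$, and we take $M'=M^H$. Conversely, let $(x,y')$ be a pair for $\sigma$ in $\Gal(M'/k)$, and put $y=(y',\sigma|_K)$. The orders of $\sigma|_K$ and $\sigma|_{K'}$ differ by a factor prime to $p$. So $x$ and $y^d$ generate $A$, and $(x,y)$ is a pair for $M'K$. The local degrees agree because $p\nmid|H|$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $M$ be a $p^n$-cover. Suppose every element of $\Gal(K(\mu_{p^n})/k)$ is the Frobenius of a finite place $v\nmid p$ that is unramified in $K$ and at which $M$ has full local degree. Then $M$ is ample.
\end{lemma}
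\begin{proof}
Given $\sigma$, choose such a place for its restriction. Then $M/k$ is tame at $v$, its decomposition group is $E_\sigma$, and the norm of $v$ is congruent to $\eps(\sigma)$ modulo $p^n$. A generator of the inertia group and a Frobenius element form a pair for $\sigma$.
\end{proof}

\begin{prop}\label{prop:twist}
Let $M$ be an ample $p^n$-cover, and let $S$ be a finite set of places disjoint from $\Sigma_p$. Then there is an ample $p^n$-cover that has full local degree in $S$ and the same local degrees as $M$ in $\Sigma_p$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic} d) we may assume $K=K(p)T$, so that $G_v$ is cyclic for $v\in S$. We may also assume that $S$ contains a finite place. Let $\psi$ be the solution defining $M$. We show that for each $v\in S$, a twist of $\psi_v$ by a harmless class has full local degree. By Lemma \ref{lem:PT} a), these classes and the zero classes in $\Sigma_p$ come from a global class. The corresponding twist of $\psi$ is surjective, since it has full local degree at a finite place, and it defines the required cover.

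At an archimedean place all classes are harmless, and the claim is clear. Let $v$ be finite. Choose $\sigma\in\GG_v$ generating $G_v$ and satisfying the following.
\begin{itemize}
\item[] \emph{Case A:} $\eps(\GG_v)$ is procyclic. We require that $\eps(\sigma)$ generate it.
\item[] \emph{Case B:} $p=2$, $k_v\supseteq\Q_2$ and $\eps(\GG_v)=U_j$. We require that $\eps(\sigma)$ be a non-square in $U_j$, so that $U_j/\gen{\eps(\sigma)}$ is procyclic.
\end{itemize}
Let $(x,y)$ be a pair for $\sigma$, let $u$ be as in Lemma \ref{lem:basic}, and put $I=\gen x$ and $C=E_\sigma/I$. We must make $\psi_v:\GG_v\to E_\sigma$ surjective.

\emph{Step 1: surjectivity onto $C$.} The group $C$ is cyclic, and the kernel of $C\to G_v$ is a $p$-group. So surjectivity is automatic if $p$ divides $|G_v|$. Otherwise $C=A/I\times G_v$. If $\psi_v$ does not map onto $A/I$, we twist it by a harmless surjective homomorphism $\GG_v\to\gen u$.

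Such a homomorphism exists. The dual of the trivial module $\gen u$ is $\mu_{p^e}$, where $p^e$ is the order of $u$. The group $\Hc(\GG_v,\mu_{p^e})$ vanishes in Case A, so an unramified surjection will do. In Case B it has order at most $2$, as does $H^1(\Delta,\mu_{2^e})$ for every $\Delta\le(\Z/2^e)^*$ \cite[\S9.1]{NSW}. But then $\Hom(\GG_v,\gen u)$ contains $(\Z/2^e)^2$, and a subgroup of index at most $2$ in the latter contains an element of order $2^e$.

\emph{Step 2: surjectivity onto $E_\sigma$.} Assume $I\ne0$. Let $L\supseteq K_v$ be the cyclic extension of $k_v$ cut out by $\GG_v\to C$. Then $\psi_v$ maps $\GG_L$ into the cyclic $p$-group $I$. If this map is not onto, it suffices to twist by a class in $H^1(k_v,I)$ whose restriction to $\GG_L$ is onto $I$.

By Lemma \ref{lem:basic} b), $\GG_v$ acts on $I'$ through $\eps(\GG_v)$, and $\sigma$ acts trivially. So the action is trivial in Case A, and it factors through a cyclic group in Case B. In both cases all classes in $H^1(k_v,I)$ are harmless.

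In Case A we have $I\cong\mu_{|I|}$, and we take the Kummer class of an element of $k_v^*\setminus L^{*p}$. There is such an element. Otherwise the cyclic extension $L$ would contain a $p$-th root of a uniformizer, which forces $\mu_p\subset k_v$. It would then contain a Kummer extension with group $(\Z/p)^2$.

In Case B the cokernel of $H^1(k_v,I)\to H^1(k_v,I/2I)$ embeds in $H^2(k_v,2I)$, which is cyclic by local duality. So the cokernel has order at most $2$. Since $k_v$ is dyadic, $H^1(k_v,\Z/2)$ has order at least $8$, and the image has order at least $4$. At most two characters of order dividing $2$ vanish on $\GG_L$. Hence the required class exists.
\end{proof}

Let $\gamma\in\Br(K)$ be $G$-invariant, and let $\lambda_p(\gamma)$ be the $p$-primary part of the vector $(\gamma_v)_{v\in\Sigma_p}$. We call a vector $(\lambda_v)_{v\in\Sigma_p}$ \emph{$n$-good} if some ample $p^n$-cover $M$ satisfies $[M_v:K_v]\lambda_v=0$ for all $v\in\Sigma_p$. For $p=\charak k$, the empty vector counts as $n$-good for all $n$.

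Let $m=\ind\gamma$, and let $m'$ be the part of $m$ prime to the characteristic (so $m'=m$ for number fields). We call $\gamma$ \emph{generic} if every element of $\Gal(K(\mu_{m'})/k)$ is the Frobenius of a finite place $v\nmid m'$, unramified in $K$, at which $\gamma_v$ has order $m$.

\begin{theorem}\label{thm:crit}
Let $\gamma=\beta+\alpha^K$ have index $m=\prod p^{n_p}$. If $\lambda_p(\gamma)$ is $n_p$-good for all $p\mid m$, then $[D]+\alpha$ is a crossed product. If $\gamma$ is generic, the converse holds.
\end{theorem}
\begin{proof}
Suppose the vectors are good. For $p\neq\charak k$, Proposition \ref{prop:twist} gives a $p^{n_p}$-cover splitting the $p$-primary part of $\gamma$. For $p=\charak k$ there are $p^{n_p}$-covers with full local degree in any given finite set \cite[proof of Lemma 2.7]{HNS}. The compositum of these covers is an $m$-cover splitting $\gamma$, and \eqref{eq:HNW} applies.

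Conversely, let $\gamma$ be generic and split by an $m$-cover $M$. Then $M$ has full local degree at the places in the definition of genericity. At the place with trivial Frobenius, $\Gal(M/K)=\Gal(M_v/K_v)$ and $\mu_{m'}\subset K_v$. So the tame quotient of $\Gal(M/K)$ is abelian, while the wild inertia group has order prime to $m'$ (cf.\ \cite[Lemma 7.3]{HS}). Hence, for $p\mid m'$, the group $\Gal(M/K)$ has a normal, and thus characteristic, $p$-complement. Its fixed field is a $p^{n_p}$-cover that splits the $p$-primary part of $\gamma$. This cover is ample by Lemma \ref{lem:frob}.
\end{proof}

\section{Proofs (non-cyclic case)}\label{sec:noncyc}

In this section $p\neq\charak k$, $r_p\ge2$, $s=s_p$, and $M$ is an ample $p^n$-cover. For $g\in\Omega$ let $w_g\in E$ denote a lift of $g$. We begin with three observations.

First, let $g\ne1$ lie in $\gen{\sigma|_K}$, and let $(x,y)$ be a pair for $\sigma$. The preimage of $\gen g$ in $E_\sigma/\gen x$ is a cyclic $p$-group, generated by $w_g$. Hence
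\begin{equation}\label{eq:gen}
A=\gen x+\gen{w_g^p}.
\end{equation}
So $g$ acts on the cyclic group $A/\gen{w_g^p}$ as $\eps(\sigma)$, for every lift $\sigma\in\GG_k$ of $g$. Since $\eps$ is nontrivial modulo $p^{s+1}$ on $\GG_K$, we get
\begin{equation}\label{eq:small}
|A/\gen{w_g^p}|\le p^s .
\end{equation}

Second, if $\Omega$ acts trivially on a quotient module of $A$, then the commutators $[w_g,w_{g'}]$ are killed by $p$ in that quotient. If $B$ is such a quotient and $pB=0$, the map
\[
P_B:\Omega\to B,\qquad g\mapsto w_g^p,
\]
does not depend on the lifts. It is linear for odd $p$. For $p=2$ it is quadratic, and its polar form is the commutator (cf.\ \cite[\S3]{HNS}).

Third, call $g\in\Omega$ \emph{plain} if it has a lift $\sigma$ with $\eps(\sigma)\equiv1\pmod{2p}$. All elements are plain unless $p=2$ and $i\in K\setminus k$, in which case the plain elements are those fixing $i$. For plain $g\ne1$, \eqref{eq:gen} shows that $1+g+\dots+g^{p-1}$ maps $A$ onto $pA$. Therefore $w_g^p$ runs through a full coset of $pA$ as the lift $w_g$ varies.

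\begin{prop}\label{prop:nomu}
If $\mu_p\not\subset k$, then $A\cong\mu_{p^n}$ as a $\GG_k$-module. In particular, $n\le s$.
\end{prop}
\begin{proof}
The elements $\sigma$ with $\eps(\sigma)\not\equiv1\pmod p$ generate $\GG_k$. So it suffices to show that $A=\gen x$ whenever $(x,y)$ is a pair for such a $\sigma$. We have $\gen x=(\sigma-1)A$, which is a submodule. If it is proper, then $B=A/(\gen x+pA)$ is a module of order $p$ on which $\sigma$ and $\Omega$ act trivially.

Given $g\in\Omega\setminus\{1\}$, choose a lift $\tau$ with $\eps(\tau)\equiv1\pmod p$, and put $\sigma'=\sigma^{p^e}\tau$ with $e$ large. Then $g\in\gen{\sigma'|_K}$, $\eps(\sigma')\not\equiv1\pmod p$, and $\sigma'$ acts trivially on $B$. So the first member of a pair for $\sigma'$ vanishes in $B$, and \eqref{eq:gen} gives $P_B(g)\ne0$. Thus the linear map $P_B$ is injective, contradicting $r_p\ge2$.
\end{proof}

\begin{prop}\label{prop:mu}
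Let $\mu_p\subset k$, and put $V=A/pA$.

a) If $A$ is cyclic, then $n\le s$.

b) If $A$ is not cyclic, then $\Omega$ acts trivially on $V$ and $P_V$ has no nontrivial zero. Hence $r_p=2$ if $p$ is odd, and $r_2\le4$ if $p=2$.

c) Let $A\cong\Z/p^e\times\Z/p^f$ with $e\ge f\ge1$. Then $f\le s$. Also $e\le s$, unless $p=2$, $i\in K\setminus k$ and $e=s+1$.
\end{prop}
\begin{proof}
a) Suppose $n>s$, so that $n\ge2$. Each $g\in\Omega\setminus\{1\}$ has a lift $\sigma$ that does not act on $A$ as $\eps(\sigma)$. Then $\gen x\ne A$, so $w_g^p$ generates $A$ by \eqref{eq:gen}. Thus $\Omega$ acts trivially on $A$, and the commutators lie in $A[p]\subseteq pA$. So $P_V:\Omega\to\F_p$ is linear and injective, which is impossible.

b) By \eqref{eq:gen}, $x$ and $w_g^p$ form a basis of $V$, and $g$ fixes both. This gives the first claim. The bound on $r_p$ follows by linear algebra for odd $p$, and for $p=2$ from the Chevalley--Warning theorem applied to two quadratic forms.

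c) The inequality $f\le s$ follows from \eqref{eq:small}. Suppose $e>s$. The module $C=A/A[p^f]$ is cyclic of order $p^{e-f}>1$. Put $B=C/pC$. An element of $A$ has order $p^e$ if and only if its image in $B$ is nonzero.

Suppose $P_B(g)=0$ for some $g\ne1$. If $g$ were plain, we could arrange $w_g^p\in A[p^f]$, contradicting \eqref{eq:small}. So $p=2$, $i\in K\setminus k$, and all lifts of $g$ satisfy $\eps\equiv-1\pmod4$. Choose lifts $\sigma,\sigma'$ such that $\eps(\sigma)-\eps(\sigma')$ has valuation exactly $s$. If $(x,y)$ is a pair for $\sigma$, then $x$ has order $2^e$ by \eqref{eq:gen}. It is killed by $(g-1)(g-\eps(\sigma'))$, which acts on $\gen x$ as $2^{s+1}$ times a unit. Hence $e=s+1$.

Now suppose $P_B$ has no nontrivial zero. Then it is not linear, so $p=2$ and some commutator $z=[w_g,w_{g'}]$ generates $C$. Every $w_g^2$ with $g\neq1$ generates $C$, so $\Omega$ acts trivially on $C$ and $2z=0$ in $C$. Hence $e=f+1=s+1$. If all of $\Omega$ were plain, it would act trivially on $A/4A$ by \eqref{eq:gen}. This would give $2z\in4A$, which is impossible for an element of maximal order $2^e\ge4$. So $i\in K\setminus k$.
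\end{proof}

\begin{prop}\label{prop:full}
If $n>s$ for odd $p$, or $n>s+1$ for $p=2$, then $M$ has full local degree in $\Sigma_p$.
\end{prop}
\begin{proof}
By Propositions \ref{prop:nomu} and \ref{prop:mu}, $\mu_p\subset k$ and $A$ is not cyclic. For $v\in\Sigma_p$, the group $G_v$ contains a subgroup $\Omega_0\le\Omega$ of rank $2$. A decomposition group at $v$ in $E$ contains lifts of its elements. So it suffices to show that $P_V(\Omega_0)$ spans $V$. For odd $p$ this holds because $P_V$ is linear and injective.

Let $p=2$ and suppose it fails. Then $P_V$ takes the same value on the three nontrivial elements of $\Omega_0$. Choose a basis $g,g'$ of $\Omega_0$ with $g$ plain, and lifts with $w_g^2=w_{g'}^2$. Put $z=w_{g'}w_gw_{g'}^{-1}w_g^{-1}$. Since $w_{g'}$ commutes with $w_g^2$, we have $(zw_g)^2=w_g^2$, that is, $(1+g)z=0$. The polar identity gives $z\equiv w_g^2\pmod{2A}$. As $g$ is plain, $z$ is itself the square of a lift of $g$. So $g$ fixes $z$, and $2z=0$. Now \eqref{eq:small} for that lift gives $n\le s+1$, a contradiction.
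\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c} (ii) and (iii)]
For $s\ge1$ and $a\in k^*\setminus K^{*p}$, the cover $K(a^{1/p^s})$ has $A\cong\mu_{p^s}$, so it is ample. Hence $c_p\ge s$. The rest of (ii) is contained in Propositions \ref{prop:nomu} and \ref{prop:mu}.

For (iii) we may assume $s\ge1$. Let $M$ be ample with $n>s$. Then $A$ is central by Lemma \ref{lem:basic} b). It has rank $2$ and exponent dividing $p^s$ by Proposition \ref{prop:mu}. So $M=K(a^{1/p^j},a'^{1/p^{j'}})$ with $j+j'=n$, and the classes of $a$ and $a'$ are $G$-invariant. A lift $w_g$ multiplies $a^{1/p^j}$ by a possible choice of $a_g$. Hence $P_V=(f_a,f_{a'})$ under the identification $V\cong\mu_p^2$, and this map has no nontrivial zero.

Conversely, let $f_a$ and $f_{a'}$ be as in the theorem. Multiplying $a$ and $a'$ by elements of $k^*$ does not change these functions, and we can so make $a$ and $a'$ independent modulo $K^{*p}$. They then define a $p^{j+j'}$-cover with central kernel of exponent dividing $p^s$. Given $\sigma$, let $d$ be the order of $\sigma|_K$ and let $y\in E$ be a lift. If $p\mid d$, then $y^d\notin pA$ by hypothesis. If $p\nmid d$, we can arrange this by changing $y$. Choose $x$ with $A=\gen{x,y^d}$. Since $\eps(\sigma)\equiv1\pmod{p^s}$, this gives a pair for $\sigma$.
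\end{proof}

\section{Density in the Brauer group}\label{sec:density}

Let $\Lambda_p(n)$ be the set of vectors $\lambda_p(\gamma)$, where $\gamma=\beta+\alpha^K$ runs through the classes whose $p$-primary part is killed by $p^n$. If this set is nonempty, it is a coset of a subgroup of $(p^{-n}\Z/\Z)^{\Sigma_p}$, and we define
\begin{equation}\label{eq:delta}
\delta_p(n)=\frac{|\{\lambda\in\Lambda_p(n)\mid\lambda\text{ is $n$-good}\}|}{|\Lambda_p(n)|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $Y_X$ be the set of $\alpha$ with $m(\beta+\alpha^K)=0$ that are split at all finite places of norm greater than $X$. For large $X$ it is a coset of a finite subgroup of $\Br(k)$.

We first show that the share of $\alpha\in Y_X$ for which $\gamma=\beta+\alpha^K$ is generic of index $m$ tends to $1$ (cf.\ \cite[Lemma 8.2]{HS}). Fix an element of $\Gal(K(\mu_{m'})/k)$, and let $d$ be the order of its restriction to $K$. Choose $2e$ places $v_1,v_1',\dots,v_e,v_e'$ with this Frobenius, not dividing $m'$ and unramified in $K$. For large $X$, the set $Y_X$ is stable under adding the class with invariants $1/md$ at $v_l$ and $-1/md$ at $v'_l$. So $(\gamma_{v_1},\dots,\gamma_{v_e})$ is equidistributed in $(m^{-1}\Z/\Z)^e$. The share of vectors with no coordinate of order $m$ is $(1-\varphi(m)/m)^e$. Since $e$ is arbitrary and the Galois group is finite, the claim follows.

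The primary parts of $\alpha$ can be chosen independently. Therefore the affine map $Y_X\to\prod_{p\mid m}\Lambda_p(n_p)$ is surjective for large $X$, and its fibers have equal size. The density formula now follows from Theorem \ref{thm:crit}. If the density is $1$, then all vectors in all $\Lambda_p(n_p)$ are good, and the first half of that theorem applies to every class of index $\nu m$.

(ii) If $n>c_p$, no vector is $n$-good. If $\Sigma_p=\emptyset$ and $n\le c_p$, the empty vector is $n$-good by Lemma \ref{lem:basic} c). In the other two cases we may assume $r_p\ge2$, since otherwise $\Sigma_p=\emptyset$. By Proposition \ref{prop:full}, an ample $p^{c_p}$-cover has full local degree in $\Sigma_p$. So do the ample $p^n$-covers it contains, and all vectors in $\Lambda_p(n)$ are $n$-good.

(iii) Now $\beta=0$, so $\Lambda_p(n)$ contains $0$, which is $n$-good for $n\le c_p$. We have $\delta_p(0)=1$, so it remains to show $\delta_p(n)\le\delta_p(n-1)$ for $n\ge2$.

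Multiplication by $p$ is a homomorphism $\Lambda_p(n)\to\Lambda_p(n-1)$. By Lemma \ref{lem:basic} c), it takes $n$-good vectors to $(n-1)$-good ones. It therefore suffices to show that it is surjective. Let $\alpha$ be $p$-primary with $p^{n-1}\alpha^K=0$. If $p=2$, we add a class of order at most $2$, split in $\Sigma_p$, to make $\alpha$ split at the real places. Then $\alpha$ is divisible by $p$ in $\Br(k)$, and surjectivity follows.
\end{proof}

We close this section by showing that \eqref{eq:delta} can be evaluated in finitely many steps. Choose a finite place $w$, unramified in $K$, with $|G_w|=\exp G$. For $v\notin\Sigma_p$, the $p$-part of $|G_v|$ divides $|G_w|$. So if $\alpha$ is $p$-primary with $p^n\alpha^K=0$, its invariants outside $\Sigma_p$ may all be moved to $w$. The subgroup underlying $\Lambda_p(n)$ is thus obtained from the classes supported in $\Sigma_p\cup\{w\}$. By the next result, the good vectors can be read off from a finite list of covers.

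\begin{prop}\label{prop:eff}
Let $p\ne\charak k$. Let $S$ consist of $w$, the archimedean places, the places dividing $p$ and those ramified in $K$. Let $L$ be the maximal abelian extension of $K(\mu_{p^n})$ of exponent dividing $p^n$ that is unramified outside $S$. Let $R$ be a finite set of places outside $S$ whose Frobenius classes cover the finite group $\Gal(L/k)$. Then every ample $p^n$-cover has the same local degrees in $\Sigma_p$ as one that is unramified outside $S\cup R$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:twist}, we may assume that the defining solution $\psi$ has full local degree at $w$. For $v\notin S\cup R$, choose $\xi_v\in H^1(k_v,A)$ twisting $\psi_v$ into an unramified solution, with $\xi_v=0$ for almost all $v$. We need a global class that is trivial in $S$ and congruent to $\xi_v$ modulo unramified classes for $v\notin S\cup R$.

By Poitou--Tate duality, such a class exists if $(\xi_v)$ is orthogonal to every class in $H^1(k,A')$ that is unramified outside $S$ and trivial in $R$. Any such class is inflated from $\Gal(L/k)$ and vanishes on all its cyclic subgroups. So it is trivial at every $v\notin S$, and the orthogonality holds.
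\end{proof}

\section{Proofs (cyclic and exceptional case)}\label{sec:cyc}

We prove Theorem \ref{thm:c} (i). By Lemma \ref{lem:basic} d), we may assume $K=K(p)T$, which is cyclic over $k$. Put $s=s_p$, $h=\hgt_p(K/k)$ and $h_v=\hgt_p(K_v/k_v)$.

Let $L$ be a $p^e$-cover that is cyclic over $k$, and let $a\in k^*\setminus L^{*p}$. Then $M=L(a^{1/p^s})$ is ample. Indeed, take for $x$ a generator of $\Gal(M/L)$, and for $y$ a lift of $\sigma|_K$ that generates the cyclic group $E_\sigma/\gen x$. Hence $c_p\ge h+s$. We may now assume $h<\infty$, and the following two propositions complete the proof.

\begin{prop}
If there is an ample $p^n$-cover with $n>h+s$, then $p=2$, $n=h+s+1$, and $K/k$ is exceptional.
\end{prop}
\begin{proof}
Let $M$ be any ample $p^n$-cover. Suppose $\sigma|_K$ generates $G$, let $(x,y)$ be a pair for $\sigma$, and put $I=\gen x$. Then $M^I$ is cyclic over $k$, and $\sigma^{[T:k]}$ acts trivially on $A$. Thus
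\begin{equation}\label{eq:I}
p^{n-h}\le|I|,\qquad |I|\text{ divides }\eps(\sigma)^{[T:k]}-1 .
\end{equation}
If $\eps(\GG_k)$ is procyclic, choose $\sigma$ to generate it as well. Then $\eps(\sigma)^{[T:k]}$ generates $\eps(\GG_T)$, so $|I|\le p^s$ and $n\le h+s$. If $p=2$, $\eps(\GG_k)=U_j$ and $T=k$, choose $\sigma$ with $\eps(\sigma)=-1$. Then $|I|\le2$, and again $n\le h+s$.

Now let $n>h+s$. Then $p=2$, $\eps(\GG_k)=U_j$, and the quadratic subextension $k_1$ of $K/k$ lies in $T$, hence in $k(\mu_{2^{j+1}})$. By \eqref{eq:I}, $|I|\ge2^{s+1}$ for every $\sigma$ generating $G$. We show that $n=h+s+1$, that $\hgt_2(K/k_1)>h$, and that $h_v=\infty$ for all $v$ not split in $k_1$. The last two statements give $h_v>h$ for all $v$, as required.

\emph{Case 1: $i\in K$.} Here $k_1=k(i)$. The element $-1\in U_j$ acts nontrivially on $k_1$, so it generates $\Gal(T/k)$. Thus $T=k(i)$ and $s=j$. Taking $\eps(\sigma)=2^j-1$ in \eqref{eq:I} gives $|I|=2^{s+1}$, so $n=h+s+1$.

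The field $M$ is also an ample cover of $K/k_1$, and $\eps(\GG_{k_1})$ is procyclic. Hence $\hgt_2(K/k_1)\ge n-s>h$. If $h$ were $0$, we would have $A=I$ for all lifts of a generator of $G$. These lifts would then have the same value of $\eps$ modulo $2^n$, contradicting $n>s$. So $h\ge1$, and (H1) gives $h_v=\infty$ whenever $i\notin k_v$.

\emph{Case 2: $i\notin K$.} Here $s=1$, and each element of $G$ has lifts with either value of $\eps$ modulo $4$. Let $g$ generate $G$. Choose lifts $\sigma_\pm$ with $\eps_\pm=\eps(\sigma_\pm)\equiv\pm1\pmod4$, and let $I_\pm$ be the corresponding subgroups.

The operator $(g-1)(g-\eps_+)$ kills $A$, and it acts on $I_-$ as $4$ times a unit. Hence $|I_-|=4$ and $n=h+2$. By Lemma \ref{lem:basic} a), $(g-1)A=2I_-$ has order $2$ and $g^2$ acts trivially on $A$. So in a pair for a lift of $g^2$ with $\eps\equiv-1\pmod4$, the first member has order at most $2$. This gives $\hgt_2(K/k_1)\ge n-1>h$.

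Since $\sigma_+$ is nontrivial on $k_1$, we have $\eps_+\equiv1+2^j\pmod{2^{j+1}}$. As $(\eps_+-1)I_+=(g-1)A$ has order $2$, we get $|I_+|=2^{j+1}$. Moreover $I_-\not\subseteq I_+$, because $g$ inverts $I_-$ and fixes $I_+[4]$. Hence $n\ge j+2$, that is, $h\ge j$. If $v$ does not split in $k_1$, then $\mu_{2^{j+1}}\not\subset k_v$, and (H1) gives $h_v=\infty$.
\end{proof}

\begin{prop}
If $K/k$ is exceptional, then it has an ample $2^{h+s+1}$-cover.
\end{prop}
\begin{proof}
By (H2), $\eps(\GG_k)=U_j$ and $h=j$.

Suppose first that $i\in K$. Local heights do not decrease when $k$ is replaced by $k(i)$. So (H2) over $k(i)$ gives $\hgt_2(K/k(i))>h>0$. Under these conditions, \cite[Proposition 12.1]{HS} provides $2^{h+s+1}$-covers with full local degree in any given finite set. For a suitable set they are ample by Lemma \ref{lem:frob}.

Suppose now that $i\notin K$, so that $s=1$. Let $k_1\subset k(\mu_{2^{j+1}})$ be the quadratic subextension of $K/k$, and let $d=|G|$. We use the modular group
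\[
E=\gen{w,z\mid w^{2^{j+1}d}=z^2=1,\ zwz=w^{1+2^jd}},
\]
with $w$ mapped to a generator of $G$ and $z$ to $1$. The kernel is $A=\gen u\times\gen z$, where $u=w^d$, and it has order $2^{j+2}=2^{h+s+1}$. The element $w^2$ is central, and $wzw^{-1}=zu^{2^j}$.

\emph{Pairs exist.} Given $\sigma$, let $y$ be a lift of $\sigma|_K$ that generates $E_\sigma\cap\gen w$. If $\sigma$ fixes $k_1$, then $y$ is central and we take $x=z$. Otherwise $y$ is an odd power of $w$. If $\eps(\sigma)\equiv-1\pmod4$, take $x=zu^{2^{j-1}}$, which has order $4$ and is inverted by $y$. In the remaining case $\eps(\sigma)\equiv1+2^j\pmod{2^{j+1}}$, and we take $x=zu$, for which $yxy^{-1}=x^{1+2^j}$.

\emph{A solution exists.} Since $h_v\ge j+1$, there is at each place a local solution with values in $\gen w$. By Lemma \ref{lem:PT} b), it remains to show that $\Hc(\GG_k,A')=0$.

Let $\kappa:\GG_k\to\Z/2$ be the character of $k_1$. Evaluation at $u$ and $z$ identifies $A'$ with $\Z/2^{j+1}\times\Z/2$, with the action
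\[
\sigma(l,l')=\bigl(\eps(\sigma)l,\ l'+\kappa(\sigma)l\bigr).
\]
This factors through the four-group $\Gal(k(\mu_{2^{j+1}})/k)=\gen{\tau,\rho}$, where $\eps(\tau)=1+2^j$ and $\rho$ fixes $k_1$. Since $k_1\ne k(i)$, we have $\kappa(\tau)=1$ and $\eps(\tau\rho)\equiv-1\pmod4$.

A class in $\Hc$ is represented by a cocycle $\xi$ with $\xi(\rho)=0$. Then $\xi(\tau)=\xi(\tau\rho)$ lies in $(\tau-1)A'\cap(\tau\rho-1)A'$. The only nonzero element of $(\tau-1)A'$ is $(2^j,1)$. An element of $(\tau\rho-1)A'$ with second coordinate $1$ has first coordinate congruent to $2$ modulo $4$. As $j\ge2$, we get $\xi=0$.

Finally, choose a finite place $v\nmid2$ that splits completely in $K$. There is a surjection $\GG_v\to A$, and all classes at $v$ are harmless. By Lemma \ref{lem:PT} a), our solution has a surjective twist.
\end{proof}

\section{A fiber without bounds}\label{sec:nobounds}

We prove Theorem \ref{thm:nobounds}. Let $k=\Q(i)$; characters take values in $\Q/\Z$. We construct a fiber with a single place of largest local degree. At that place, reciprocity will force local index $2$ when $\ind\gamma=2$, and will forbid local index $4$ when $\ind\gamma=4$.

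\begin{lemma}\label{lem:char}
Let $N\ge8$ be a power of $2$, $L/k$ a finite abelian extension, and $S$ a finite set of finite places. Let $e_v\in\frac4N\Z/\Z$ be given for $v\in S$. Then there are an odd place $v_0\notin S$, split completely in $L$, and a character $\theta$ of order $N$ with the following properties: $\theta$ is totally ramified at $v_0$, is unramified elsewhere, and takes the value $e_v$ on the Frobenius of each $v\in S$.
\end{lemma}
\begin{proof}
Choose generators $\pi_v\in\Z[i]$ of the primes in $S$, and let $U$ be the group they generate. Put $L'=L(\mu_{4N})$. If $a\in U$ is an $N$-th power in the abelian extension $L'$, then $a^4\in k^{*N}$ by Schinzel's theorem on abelian binomials \cite[Theorem 2]{Sch}. Hence $a\in U^{N/4}$.

The homomorphism $U\to\mu_N$, $\pi_v\mapsto\zeta_N^{Ne_v}$, kills $U^{N/4}$. By Kummer theory it therefore comes from an element of $\Gal(L'(U^{1/N})/L')$. Let $v_0\notin S$ be an odd place having this element as a Frobenius. The $N$-th power residue character modulo $v_0$ is trivial on $i$ and has the prescribed values on the $\pi_v$. It is thus a character of the ray class group $(\Z[i]/v_0)^*/\gen i$, and class field theory gives $\theta$.
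\end{proof}

\subsection*{The field $K$}
Choose a prime $q$ that splits completely in $\Q(\mu_{328},41^{1/8})$ but not in $\Q(\mu_{16})$. This is possible because the maximal abelian subfield of the first field is $\Q(\mu_{328})$. Let $\omega_3,\omega_4$ be the restrictions to $k$ of Dirichlet characters of order $8$ and conductors $41$ and $q$. Each is locally trivial where the other ramifies. The places of $k$ above $41$ and $q$ have norm congruent to $9$ modulo $16$.

Apply Lemma \ref{lem:char} four times to obtain, in this order, characters $\theta_3,\theta_4,\theta_1,\theta_2$ of orders $8,8,32,32$, ramified at places $v_3,v_4,v_1,v_2$. Each time, $L$ is the field cut out by $\omega_3,\omega_4$ and the characters already constructed, and $S$ is the set of places ramified in $L$. We take all $e_v=0$, except that $\theta_4$ has value $1/2$ at $v_3$ and $\theta_2$ has value $1/4$ at $v_1$. Put
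\[
K=k(4\theta_1,\ 4\theta_2,\ \theta_3+\omega_3,\ \theta_4+\omega_4).
\]
The four characters identify $G$ with $(\Z/8)^4$; let $g_1,\dots,g_4$ be the standard generators. The decomposition group is $\gen{g_1}$ at $v_1$, $\gen{g_2}$ at $v_2$, $\gen{g_3}$ above $41$, and $\gen{g_4}$ at $v_4$ and above $q$. At these places it equals the inertia group. Finally,
\[
G_{v_3}=\gen{g_3,g_4^4}\cong\Z/8\times\Z/2 .
\]
Thus $\Sigma_2=\{v_3\}$, and $|G_v|$ divides $8$ for all $v\ne v_3$.

\begin{lemma}\label{lem:no2}
Every $2$-cover of $K/k$ has local degree $1$ at $v_3$.
\end{lemma}
\begin{proof}
The group $E$ is a central extension of $G$ by $\Z/2$. So all squares in $E$ are central, and preimages of cyclic subgroups are abelian. At a place above $41$ or $q$, the cover is therefore locally abelian over $k$, and its ramification index divides $40$ or $q-1$ respectively. Neither number is divisible by $16$. Hence $g_3$ and $g_4$ have lifts of order $8$, and the preimage of $\gen{g_3^4,g_4^4}$ is $(\Z/2)^3$. If the local degree at $v_3$ were $2$, this group would lie in a tame decomposition group. But such a group is metacyclic.
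\end{proof}

\subsection*{The algebra $D$}
For $l=1,2$ let $K_l=k(4\theta_l)$, and write $k(\theta_l)=K_l(y_l)$ with $y_l^4=a_l\in K_l$. Let $D_0=(a_1,a_2)_4$ be the symbol algebra over $K$ generated by $y_1,y_2$ with $y_1y_2=iy_2y_1$, and let $\beta$ be its class.

Above $v_1$, the extension $K(y_1)/K$ is totally ramified of degree $4$, and $K(y_2)/K$ is unramified of local degree $4$. So $\beta$ has local index $4$ there. Above $v_2$, the element $a_1$ is locally a fourth power. At all other places both extensions are unramified. Hence $D_0$ is a division algebra, and it is split at all places not above $v_1$.

The automorphism $g_l|_{K_l}$ extends to a generator of $\Gal(k(\theta_l)/k)$, which multiplies $y_l$ by some $d_l\in K_l^*$. Define automorphisms $\sigma_1,\dots,\sigma_4$ of $D_0$ as follows. On $K$, $\sigma_l$ acts as $g_l$. We put $\sigma_1(y_1)=d_1y_1$ and $\sigma_2(y_2)=d_2y_2$, and in all other cases the generators $y_1,y_2$ are fixed. These automorphisms commute and generate the group $(\Z/32)^2\times(\Z/8)^2$. Their fixed ring is $k$, because $\sigma_1^8$ and $\sigma_2^8$ together fix only $K$. Let
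\[
D=D_0\ls{x_1;\sigma_1}\cdots\ls{x_4;\sigma_4}
\]
be the division ring of iterated twisted Laurent series in commuting variables.

A central series has coefficients in $k$, and involves only monomials that act trivially on $D_0$. So the center of $D$ is $F=k\ls{t_1}\cdots\ls{t_4}$, where $(t_1,\dots,t_4)=(x_1^{32},x_2^{32},x_3^8,x_4^8)$. The algebra $D$ is tame, since $\charak k=0$, and $\overline D=D_0$. We have $[D:F]=[D_0:k]\cdot2^{16}=2^{32}$, so $\nu=2^{14}$.

\begin{proof}[Proof of Theorem \ref{thm:nobounds}]
Consider the fiber of $D$. For a $G$-invariant class $\gamma$ put
\[
\iota(\gamma)=\sum_v\frac{16}{|G_v|}\,\gamma_v .
\]
By reciprocity $\iota(\alpha^K)=0$, while $\iota(\beta)=2\beta_{v_1}=1/2$. So $\iota(\gamma)=1/2$ for all $\gamma=\beta+\alpha^K$. The coefficient $16/|G_v|$ equals $1$ at $v_3$ and is even elsewhere.

Classes with $\ind\gamma=2$ exist. Indeed, let $\alpha$ have invariants $\pm1/32$ at $v_1$ and $v_3$ and no others, with signs chosen so that $\gamma_{v_1}=0$. For every class with $\ind\gamma=2$ we have $\gamma_{v_3}=\iota(\gamma)=1/2$. By Lemma \ref{lem:no2} and \eqref{eq:HNW}, all algebras of index $2^{15}$ in the fiber are noncrossed products.

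Now let $4\gamma=0$, as is the case for $\gamma=\beta$. Then $2\gamma_{v_3}=2\iota(\gamma)=0$. The group $k_{v_3}^*/k_{v_3}^{*4}$ has order $16$. The classes that become fourth powers in $K_{v_3}$ form a subgroup isomorphic to $\Hom(G_{v_3},\mu_4)$, which has order $8$. So there is $a\in k^*\setminus K^{*2}$ that is not a fourth power in $K_{v_3}$. The ample $4$-cover $K(a^{1/4})$ has even local degree at $v_3$. By Theorem \ref{thm:crit}, all algebras of index $2^{16}$ in the fiber are crossed products.
\end{proof}

\end{document}
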